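\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathsf{e}}
\newcommand{\nn}{\mathsf{n}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\dv}{div}

\title[Scalar field equations with long-range coefficients]{Infinitely Many Solutions for Scalar Field Equations with Long-Range Competing Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the equation
\[
-\Delta u+\alpha(x)u=\beta(x)|u|^{p-1}u,\qquad u\in H^1(\R^N),\quad N\ge2,
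\]
with $p$ subcritical and coefficients having positive limits at infinity. The two coefficients combine into one effective potential. We prove that there are infinitely many solutions when, near infinity, this potential varies regularly and is strictly monotone along rays, in either direction. No symmetry or smallness is assumed, and the limits may be approached arbitrarily slowly. In particular, repulsive anisotropic tails $a_0(x/|x|)|x|^{-m}$ are allowed for every $m>0$.
\end{abstract}

\maketitle

\section{Introduction}

We are concerned with the problem
\begin{equation}\label{P}\tag{$\mathcal P$}
-\Delta u+\alpha(x)u=\beta(x)|u|^{p-1}u\quad\text{in }\R^N,\qquad u\in H^1(\R^N),
\end{equation}
where $N\ge2$, $p>1$, and $p<\frac{N+2}{N-2}$ if $N\ge3$. The coefficients have positive limits at infinity, which after a rescaling are both equal to $1$.

Solutions of \eqref{P} are the profiles of standing waves of nonlinear Schr\"odinger and Klein--Gordon equations in an inhomogeneous medium. They are critical points of a functional that fails the Palais--Smale condition, because a bump can slide off to infinity. Radial symmetry removes this difficulty and yields infinitely many solutions \cite{BeL,S}. Without symmetry, it is a long-standing problem to decide when \eqref{P} has one nontrivial solution, and when it has infinitely many; see the survey \cite{C}.

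If the medium attracts the bumps, for instance if $\alpha\le1\le\beta$, a ground state exists \cite{L}. For $\beta\equiv1$, Cerami, Devillanova and Solimini \cite{CDS} found infinitely many solutions when the radial derivative of $\alpha$ is positive near infinity, decays more slowly than any exponential, and controls the tangential derivatives.

If the medium is repulsive, there may be no ground state, and less is known. A positive solution exists when the repulsive part decays exponentially fast \cite{BL,BaLi}; Cerami and Pomponio \cite{CP} obtained results of this type for competing coefficients. The results on slowly decaying tails require smallness or closeness to radial symmetry. Wei and Yan \cite{WY} constructed infinitely many ring-shaped positive solutions for radial $\alpha$. Such solutions persist for certain planar coefficients that are radial to leading order \cite{DWY}; see \cite{HLWW} for a recent construction of this kind in higher dimension. Infinitely many positive solutions exist also when $\alpha-1$ is small \cite{AW,CPS}, or when, among other conditions, the oscillation of $\alpha$ on large spheres is exponentially small \cite{MP2}. (A statement without the last restriction was announced in \cite{MP1}, but we know of no published proof.) For a general repulsive coefficient that is slowly decaying, anisotropic and not small, we are not aware of a proof that even one nontrivial solution exists.

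Our aim is to prove the counterpart of the theorem of \cite{CDS} in this situation, with both coefficients variable and free to compete. We write
\[
\alpha=1+a,\qquad \beta=1+b .
\]
Let $w$ be the positive radial solution of $-\Delta w+w=w^p$ in $H^1(\R^N)$. To first order, the outcome of the competition is measured by the effective potential
\[
\Phi=\frac12\,a*w^2-\frac1{p+1}\,b*w^{p+1}.
\]
Let $\eps:[0,\infty)\to(0,\infty)$ be any nonincreasing function tending to zero and satisfying $\eps(r)\le C\eps(2r)$. Our assumptions are
\begin{itemize}
\item[$(H_1)$] $a,b\in L^\infty(\R^N)$, $\inf(1+a)>0$, and $a(x),b(x)\to0$ as $|x|\to\infty$;
\item[$(H_2)$] $\displaystyle\osc_{B_1(x)}a+\osc_{B_1(x)}b\le C\,\frac{\eps(|x|)}{1+|x|}$ for all $x\in\R^N$;
\item[$(H_3)$] $|x\cdot\nabla\Phi(x)|\ge\eps(|x|)$ for $|x|$ large.
\end{itemize}
Conditions $(H_2)$ and $(H_3)$ impose nothing on bounded sets, and they allow tails such as $1/\log\log|x|$.

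The solutions we construct consist of many bumps, lying along two large concentric polygons and along spokes joining them. Bumps of equal sign attract each other and bumps of opposite sign repel, so this frame can carry an internal stress that makes it rigid. The origin lies inside the inner polygon, far from all the bumps. In Section \ref{se:pre} we reduce \eqref{P} to a function $J$ of the centres of the bumps. In Section \ref{se:J} we show that the coefficients, thanks to $(H_2)$, cannot deform the frame appreciably. They can still push it onto the origin. In Section \ref{se:proofs} we prevent this by loading the frame with two very unequal clusters of spokes, whose positions $(H_3)$ allows us to control.

Frames of bumps were introduced, for constant coefficients, by Musso, Pacard and Wei \cite{MPW}, and were studied further in \cite{AMPW,AMW}. The reduction with an unbounded number of bumps follows \cite{AW,LNW}. Stress forms come from rigidity theory \cite{Con}, and the topological step is Wa\.zewski's principle \cite{Co}. The new ingredients are estimates that are uniform in the size of the frame at fixed spacing of the bumps, and the use of an unevenly loaded frame to balance an anisotropic force field.

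Our main result is the following.

\begin{theorem}\label{th:main}
Suppose that $(H_1)$, $(H_2)$ and $(H_3)$ hold. Then \eqref{P} has a sequence of sign-changing solutions whose energies tend to $+\infty$.
\end{theorem}

For tails of power type the assumptions become explicit.

\begin{theorem}\label{th:power}
Suppose that $(H_1)$ holds and that, for some $m>0$,
\[
a(x)=\frac{a_0(x/|x|)}{|x|^m}+o(|x|^{-m-1}),\qquad b(x)=\frac{b_0(x/|x|)}{|x|^m}+o(|x|^{-m-1})
\]
as $|x|\to\infty$, where $a_0,b_0$ are Lipschitz functions on the unit sphere. If
\[
\big(2(p+1)-N(p-1)\big)\,a_0-4\,b_0
\]
vanishes nowhere, then the conclusion of Theorem \ref{th:main} holds.
\end{theorem}

For example, let $a\ge0$, $a_0>0$ and $b_0=0$. Then the equation of \cite{CP}, in which $\alpha=1+\lambda a$, has infinitely many solutions for every $\lambda>0$, whether or not it has a ground state.

Finally, central symmetry is enough to dispense with $(H_3)$.

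\begin{theorem}\label{th:even}
Suppose that $(H_1)$ and $(H_2)$ hold and that $a$ and $b$ are even. Then \eqref{P} has a sequence of even sign-changing solutions whose energies tend to $+\infty$.
\end{theorem}

Two questions are not settled here: whether a \emph{positive} solution exists under the assumptions of Theorem \ref{th:main}, and whether $(H_1)$ alone implies the existence of a nontrivial solution.

\section{Preliminaries}\label{se:pre}

From now on $(H_1)$ and $(H_2)$ are assumed, and we use this notation:
\begin{itemize}
\item $f(t)=|t|^{p-1}t$ and $\ee=(1,0,\dots,0)$;
\item $I(u)=\int\frac12(|\nabla u|^2+\alpha u^2)-\frac1{p+1}\beta|u|^{p+1}$, and $I_\infty$ is the same functional with $\alpha=\beta=1$; integrals are over $\R^N$;
\item $h(x)=\eps(|x|)/(1+|x|)$, so that $h(x)\le C(1+|x-x'|)^Mh(x')$ for some $M$;
\item $\theta=\frac1{100}\min\{1,p-1,\inf\alpha\}$;
\item $c,C$ are positive constants, independent of the parameters $d,k,y,\Lambda$ introduced below.
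\end{itemize}

We recall that $w(x)\sim c|x|^{-\frac{N-1}2}e^{-|x|}$ and $|\nabla w|\le Cw$, and that the bounded solutions of $-\Delta\phi+\phi=pw^{p-1}\phi$ are the linear combinations of $\partial_1w,\dots,\partial_Nw$ (see \cite{GNN,K,NT}). The interaction of two bumps is $\Psi(|x|)=(w^p*w)(x)$. This function solves $-\Delta\Psi+\Psi=w^p*w^p$, and the right-hand side and its gradient are $O(e^{-p'|x|})$ for some $p'>1$. By variation of constants, $\Psi$ agrees with a positive multiple of the fundamental solution of $-\Delta+1$, together with three derivatives, up to errors $O(e^{-p'r})$. The asymptotics of Bessel functions then give, as $r\to\infty$,
\begin{equation}\label{Psi}
-\Psi'(r)\sim c\,r^{-\frac{N-1}2}e^{-r},\quad |\Psi''|+|\Psi'''|\le C|\Psi'|,\quad
\kappa(r):=-\frac{r\Psi''(r)}{\Psi'(r)}=r+\frac{N-1}2+o(1).
\end{equation}

Let $d$ be large, and let $y=(y_1,\dots,y_k)$ satisfy $|y_i-y_j|>d$ for $i\ne j$. Given signs $\sigma_i=\pm1$, we set
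\[
w_i=\sigma_iw(\cdot-y_i),\quad U=\sum_iw_i,\quad r(x)=\min_i|x-y_i|,\quad \Gamma(x)=\sum_ie^{-\theta|x-y_i|},
\]
and $\|g\|_*=\sup|g|/\Gamma$. Since the centres are separated,
\begin{equation}\label{basic}
e^{-\theta r}\le\Gamma\le Ce^{-\theta r/2},\qquad |U|+|\nabla U|\le Ce^{-(1-\theta)r},
\end{equation}
and, at the points $x$ whose nearest centre is $y_i$,
\begin{equation}\label{others}
\sum_{j\ne i}\big(|w_j|+|\nabla w_j|\big)\le Ce^{-(1-\theta)\max\{r,\,d-r\}}.
\end{equation}
We fix a radial function $0\le\chi\in C_c^\infty(B_1)$, $\chi\not\equiv0$, and put $Z_{il}=(\chi\,\partial_lw)(\cdot-y_i)$.

\begin{lemma}\label{le:lin}
Let $d$ be large and $|y_i|>d$ for all $i$. If $\|g\|_*<\infty$ and $\lambda_{il}\in\R$, the problem
\[
-\Delta\phi+\alpha\phi-f'(U)\phi=g+\sum_{i,l}c_{il}Z_{il},\qquad\int\phi Z_{il}=\lambda_{il},
\]
has a unique solution $(\phi,c)\in H^1(\R^N)\times\R^{kN}$, and
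\[
\|\phi\|_*+\|\nabla\phi\|_*+\max|c_{il}|\le C\big(\|g\|_*+\max|\lambda_{il}|\big).
\]
\end{lemma}

\begin{proof}
Fix $L>1$ so large that $\alpha-f'(U)\ge50\theta$ where $r\ge L$. Since $\Delta\Gamma\le\theta^2\Gamma$, the maximum principle gives
\[
\|\phi\|_*\le C\Big(\|g\|_*+\max_i\sup_{B_L(y_i)}|\phi|\Big).
\]
Suppose that the estimate for $\phi$ and $c$ fails along a sequence with $d\to\infty$. We may assume that $\|\phi\|_*+\max|c_{il}|=1$ and that the data tend to zero. Then, for a suitable index $i$, the quantity $\sup_{B_L(y_i)}|\phi|+\max_l|c_{il}|$ stays away from zero. Translating by $y_i$ and passing to the limit, we find a nonzero pair $(\phi,c)$, with $\phi$ bounded, such that
\[
-\Delta\phi+\phi-pw^{p-1}\phi=\sum_lc_l\,\chi\,\partial_lw,\qquad\int\phi\,\chi\,\partial_lw=0 .
\]
Testing with $\partial_lw$ gives $c=0$. Nondegeneracy and the orthogonality conditions then give $\phi=0$, a contradiction. The bound for $\nabla\phi$ follows from local elliptic estimates, and existence from the Fredholm alternative.
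\end{proof}

\begin{proposition}\label{pr:red}
For every large $d$ there is $R_d>d$ with the following property. For any $k$, any signs, and any $y$ in
\[
\mathcal Y_d=\{y:\ |y_i-y_j|>d\ \text{ for }i\ne j,\ \ |y_i|>R_d\},
\]
the problem
\begin{equation}\label{proj}
-\Delta v+\alpha v-\beta f(v)=\sum_{i,l}c_{il}Z_{il},\qquad\int vZ_{il}=0,
\end{equation}
has exactly one solution with $\|v-U\|_*\le e^{-d/2}$. It is of class $C^1$ in $y$, and $\phi=v-U$ satisfies
\begin{equation}\label{phi}
|\phi|+|\nabla\phi|\le Ce^{-(\frac12+10\theta)d}\,\Gamma .
\end{equation}
\end{proposition}

\begin{proof}
Problem \eqref{proj} is the problem of Lemma \ref{le:lin} with $\lambda_{il}=-\int UZ_{il}=O(e^{-(1-\theta)d})$ and
\[
g=\Big[f(U)-\sum_if(w_i)\Big]+\big[bf(U)-aU\big]+\big[\beta f(U+\phi)-\beta f(U)-f'(U)\phi\big].
\]
By \eqref{basic} and \eqref{others}, the first bracket is bounded by
\[
Ce^{-50\theta r-(1-\theta)\max\{r,d-r\}}\le Ce^{-(\frac12+10\theta)d}\,\Gamma .
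\]
The second has norm at most $e^{-d}$ if $R_d$ is large. The third vanishes for $\phi=0$, and on the ball $\|\phi\|_*\le e^{-d/2}$ its Lipschitz constant is as small as we wish when $d$ and $R_d$ are large. The contraction principle gives existence, uniqueness and \eqref{phi}. The same smallness shows that the linearization of \eqref{proj} at $v$ is invertible. The implicit function theorem, in the space of functions with $e^{\theta|x|}(|v|+|\nabla v|)$ bounded, gives the dependence on $y$.
\end{proof}

We define $J(y)=I(v)$ for $y\in\mathcal Y_d$. By an \emph{infinitesimal rigid motion} we mean an affine vector field with skew-symmetric linear part.

\begin{lemma}\label{le:der}
If $y$ is a critical point of $J$, then $v$ solves \eqref{P} and $I(v)\ge ck$. Moreover, for $\zeta=(\zeta_1,\dots,\zeta_k)$,
\begin{equation}\label{DJ}
DJ(y)[\zeta]=-I'(v)[\zeta(\cdot)\cdot\nabla v].
\end{equation}
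Here $\zeta(\cdot)$ is either a smooth Lipschitz vector field equal to $\zeta_i$ on each $B_1(y_i)$, or an infinitesimal rigid motion with $\zeta(y_i)=\zeta_i$.
\end{lemma}

\begin{proof}
Differentiating the constraints in \eqref{proj}, we obtain $\int Z_{jl}\,\partial_{y_i}v=-\delta_{ij}\int Z_{il}\nabla v$. Hence
\[
\partial_{y_i}J=-\sum_lc_{il}\int Z_{il}\nabla v .
\]
This proves \eqref{DJ} for fields of the first kind. If $A$ is skew-symmetric, $A(x-y_i)\cdot\nabla Z_{il}$ is a linear combination of $Z_{i1},\dots,Z_{iN}$. Thus $\int Z_{il}\,A(x-y_i)\cdot\nabla v=0$, and \eqref{DJ} holds for rigid motions too.

The matrix $(\int Z_{il}\partial_nv)_{l,n}$ is close to a nonzero multiple of the identity. So all the $c_{il}$ vanish at a critical point, and then $I(v)=(\frac12-\frac1{p+1})\int(|\nabla v|^2+\alpha v^2)\ge ck$.
\end{proof}

We close this section with the topological tool. Let $D$ be a compact convex set with nonempty interior in a finite-dimensional space. We say that a vector $Y$ \emph{enters} $D$ at $x\in D$ if $x+tY$ is an interior point of $D$ for small $t>0$.

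\begin{lemma}\label{le:waz}
Let $\mathcal M$ be a compact manifold without boundary, let $D^+$ and $D^-$ be convex sets as above, and let $G$ be of class $C^1$ near $\mathcal M\times D^+\times D^-$. Suppose that at each boundary point there is a vector $Y=(Y^0,Y^+,Y^-)$ such that $DG[Y]<0$, $Y^+$ enters $D^+$, and $-Y^-$ enters $D^-$. Then $G$ has a critical point in $\mathcal M\times D^+\times D^-$.
\end{lemma}

\begin{proof}
Suppose not. Then a vector with the three properties exists at interior points as well. The properties are open, and convex in $Y$, so a partition of unity gives a smooth vector field having them everywhere. Along its orbits $G$ decreases at a rate bounded below, so every orbit leaves the domain. It can do so only through $\mathcal M\times D^+\times\partial D^-$, and it leaves as soon as it reaches this set. Hence the exit time is continuous. Fix the first two components of the initial point. The map sending the third component to the third component of the exit point is a retraction of $D^-$ onto $\partial D^-$, which is impossible.
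\end{proof}

\section{Properties of the map $y\mapsto J(y)$}\label{se:J}

We first compute the derivative of $J$ along rigid motions. By mollification and $(H_2)$ we can write $a=a_1+a_2$ and $b=b_1+b_2$, where $a_1,b_1$ are smooth, vanish at infinity, and
\[
|\nabla a_1|+|\nabla b_1|+|a_2|+|b_2|\le Ch .
\]
For a vector field $\zeta$ we set
\begin{equation}\label{A}
\begin{aligned}
\mathcal A_\zeta(u)&=-\int\big(au-bf(u)\big)\,\zeta\cdot\nabla u\\
&=\int\frac{u^2}2\dv(a_1\zeta)-\frac{|u|^{p+1}}{p+1}\dv(b_1\zeta)-\big(a_2u-b_2f(u)\big)\,\zeta\cdot\nabla u .
\end{aligned}
\end{equation}
Then \eqref{DJ} reads
\begin{equation}\label{split}
DJ(y)[\zeta]=-I_\infty'(v)[\zeta\cdot\nabla v]+\mathcal A_\zeta(v).
\end{equation}

\begin{lemma}\label{le:rigid}
We have $|\nabla\Phi|\le Ch$. If $K$ is an infinitesimal rigid motion with linear part $A$, and $y\in\mathcal Y_d$, then
\[
\Big|DJ(y)[K]-\sum_iK(y_i)\cdot\nabla\Phi(y_i)\Big|\le Ce^{-d/2}\sum_ih(y_i)\big(|K(y_i)|+|A|\big).
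\]
\end{lemma}

\begin{proof}
Since $w$ is radial, $\mathcal A_K(w_i)=K(y_i)\cdot\nabla\Phi(y_i)$. For constant $K$, the second line of \eqref{A} then gives the bound on $\nabla\Phi$.

As $I_\infty$ is invariant under isometries, $DJ(y)[K]=\mathcal A_K(v)$. By \eqref{others} and \eqref{phi}, each of the expressions $u^2$, $|u|^{p+1}$, $u\nabla u$, $f(u)\nabla u$, evaluated at $v$, differs from the sum of its values at the $w_i$ by at most $Ce^{-d/2}\Gamma$. Since $\dv K=0$, it follows from \eqref{A} that
\[
\Big|\mathcal A_K(v)-\sum_i\mathcal A_K(w_i)\Big|\le Ce^{-d/2}\int h\,|K|\,\Gamma ,
\]
and the estimate follows.
\end{proof}

We now introduce the frames. Let $0<\eta\le\frac1{10}$. Let $P_1,\dots,P_n$ be points of the unit circle of $\R^2\times\{0\}\subset\R^N$, in cyclic order, and suppose that the angle $\gamma_j$ between $P_j$ and $P_{j+1}$ is at most $\eta$ for each $j$. Put $P_j'=(1+\eta)P_j$. The \emph{frame} $\cF$ has these $2n$ points as \emph{joints}. Its \emph{bars} are the inner sides $P_jP_{j+1}$, the outer sides $P'_jP'_{j+1}$ and the spokes $P_jP_j'$. We give them, respectively, the tensions
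\[
t_j=\frac1{\cos(\gamma_j/2)},\qquad -t_j,\qquad t_j'=\tan\frac{\gamma_{j-1}}2+\tan\frac{\gamma_j}2 .
\]
The frame lies in $\{1-\eta\le|x|\le1+\eta\}$, and bars with a common joint form an angle larger than $80^\circ$. In the rest of this section, constants may depend on $\cF$.

For an oriented bar $s$, let $L_s$, $\tau_s$, $t_s$ be its length, unit direction and tension, and let $\omega_s=t_s/L_s$. For a displacement $\Delta\in(\R^N)^{2n}$ of the joints, let $\Delta_s$ be its increment along $s$. The tensions balance at each joint, that is,
\begin{equation}\label{bal}
\sum_st_s\,\tau_s\cdot\Delta_s=0\qquad\text{for all }\Delta .
\end{equation}
Let $\cK$ be the space of the displacements induced by infinitesimal rigid motions, and consider the quadratic forms
\[
\cQ_1(\Delta)=\sum_s\omega_s(\tau_s\cdot\Delta_s)^2,\qquad
\cQ_0(\Delta)=\sum_s\omega_s\big(|\Delta_s|^2+\log|t_s|\,(\tau_s\cdot\Delta_s)^2\big).
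\]
By \eqref{bal}, $\cK$ is contained in the kernel of both.

\begin{lemma}\label{le:frame}
For large $\varkappa$, the form $\cQ_0-\varkappa\cQ_1$ is nondegenerate on $\cK^\perp$, and its inverse is bounded independently of $\varkappa$.
\end{lemma}

\begin{proof}
Otherwise there are $\varkappa_\nu\to\infty$ and unit vectors $\Delta^\nu\in\cK^\perp$ with $(\cQ_0-\varkappa_\nu\cQ_1)\Delta^\nu\to0$. A limit point of $\Delta^\nu$ lies in $\ker\cQ_1$ and is $\cQ_0$-orthogonal to $\ker\cQ_1$. So it suffices to show that the kernel of the restriction of $\cQ_0$ to $\ker\cQ_1$ is $\cK$.

Three pairwise nonparallel bars meet at each joint. Hence every balanced system of tensions is a multiple of $(t_s)$. If $\Delta\in\ker\cQ_1$, the numbers $\omega_s\,\tau_s\cdot\Delta_s$ form such a system, so $\tau_s\cdot\Delta_s$ is proportional to $L_s$. Thus $\ker\cQ_1$ is the direct sum of three spaces:
\begin{itemize}
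\item the multiples of the dilation, for which $\Delta_s=L_s\tau_s$;
\item the displacements in the plane of $\cF$ with $\tau_s\cdot\Delta_s=0$ for all $s$;
\item the displacements normal to that plane.
\end{itemize}
By \eqref{bal} these spaces are mutually $\cQ_0$-orthogonal, and we examine them in turn.

For the dilation, since $\sum t_sL_s=0$ and $t_j'<1<t_j$,
\[
\cQ_0=\sum_st_sL_s\log|t_s|=\eta\sum_j\big(t_j'\log t_j'-t_j|P_{j+1}-P_j|\log t_j\big)<0 .
\]

In the second space, let $\zeta_j$ and $\zeta'_j$ be the displacements of $P_j$ and $P_j'$. The spokes give $\zeta_j'-\zeta_j=c_jP_j^\perp$, and the pairs of parallel sides give $c_{j+1}=c_j$. After subtracting a rotation we have $\zeta_j'=\zeta_j$, and then
\[
\cQ_0=\frac\eta{1+\eta}\sum_j\omega_j|\zeta_{j+1}-\zeta_j|^2,\qquad\omega_j=\frac{t_j}{|P_{j+1}-P_j|}>0 .
\]
This vanishes only for translations.

In each normal direction, let $\varphi_j$ and $\varphi_j'$ be the displacements of $P_j$ and $P'_j$. Put $\mathcal L(\varphi)=\sum\omega_j(\varphi_{j+1}-\varphi_j)^2$ and $\mathcal S(\varphi)=\sum t_j'\varphi_j^2$. Then
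\[
\cQ_0=\mathcal L(\varphi)-(1+\eta)^{-1}\mathcal L(\varphi')+\eta^{-1}\mathcal S(\varphi'-\varphi).
\]
We diagonalize $\mathcal L$ with respect to $\mathcal S$. Each eigenvalue $\lambda$ contributes a nonzero $2\times2$ block with determinant $\lambda(1-\lambda)/(1+\eta)$. The eigenvalue $0$ is simple. The eigenvalue $1$ has multiplicity at most two, because its eigenvectors solve a second order recurrence. So the kernel has dimension at most three, and it coincides with the space of affine functions on the joints. These displacements belong to $\cK$.
\end{proof}

Next we place the bumps on a large copy of $\cF$. \emph{We always fix $d$ large first, and then take $\Lambda$ large.} Put $T=-\Psi'(d+1)/\max_s|t_s|$, and let $d_s\ge d+1$ solve $-\Psi'(d_s)=|t_s|T$. By \eqref{Psi},
\begin{equation}\label{ds}
d_s=d+C-\log|t_s|+o(1)\quad\text{as }d\to\infty,\qquad T\ge c\,d^{-\frac{N-1}2}e^{-d}.
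\end{equation}
We divide each bar of $\Lambda\cF$ into $n_s$ equal \emph{links}, where $n_s$ is even and $|n_s-\Lambda L_s/d_s|\le1$. Their length $l_s$ tends to $d_s$ as $\Lambda\to\infty$. Let $y^*=(y_1^*,\dots,y_k^*)$ be the endpoints of the links, so that $c\Lambda/d\le k\le C\Lambda/d$. The signs $\sigma_i$ alternate along the outer sides, and equal $+1$ at the joints and everywhere else.

For $\xi\in(\R^N)^k$, let $\xi_e$ be its increment along the link $e$, and set
\[
\|\xi\|_1=\sum_e|\xi_e|,\qquad\|\xi\|_\infty=\max_e|\xi_e| .
\]
These are norms on the space $X$ of those $\xi$ whose values at the joints form an element of $\cK^\perp$. Since such values have zero mean,
\begin{equation}\label{size}
\max_i|\xi_i|\le C\min\big\{\|\xi\|_1,\ \Lambda d^{-1}\|\xi\|_\infty\big\}\qquad\text{for }\xi\in X .
\end{equation}
The interaction energy of the links is $E(y)=-\sum\sigma_i\sigma_j\Psi(|y_i-y_j|)$, the sum being over the linked pairs. The tension of a link of the bar $s$ in $y^*$ is $T_s=-\sigma_i\sigma_j\Psi'(l_s)$, which tends to $t_sT$ as $\Lambda\to\infty$. By \eqref{bal},
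\begin{equation}\label{DE}
|DE(y^*)[\zeta]|\le o(1)\|\zeta\|_1\qquad\text{as }\Lambda\to\infty .
\end{equation}
The Hessian $\cH=D^2E(y^*)$ is given by
\begin{equation}\label{H}
\cH(\xi,\xi)=\sum_s\frac{T_s}{l_s}\sum_{e\subset s}\Big(|\xi_e|^2-\big(1+\kappa(l_s)\big)(\tau_s\cdot\xi_e)^2\Big).
\end{equation}

\begin{lemma}\label{le:H}
There is an $\cH$-orthogonal decomposition $X=X^+\oplus X^-$, with $\pm\cH$ positive definite on $X^\pm$, having the following property. If $\psi=\psi^++\psi^-\in X$ satisfies $|\cH(\psi,\zeta)|\le\|\zeta\|_1$ for all $\zeta\in X$, then $\|\psi^\pm\|_\infty\le Cd/T$.
\end{lemma}

\begin{proof}
By \eqref{H}, $X$ is the $\cH$-orthogonal sum of the space $X_0$ of displacements that are affine along every bar, and of the spaces $X_s$ of displacements supported in the interior of one bar $s$.

The space $X_s$ consists of the sequences $(\xi_e)_{e\subset s}$ with zero sum. On its components parallel and orthogonal to $\tau_s$, the form $\cH$ is a multiple of the Euclidean form, with a coefficient of modulus at least $cT/d$. We assign each component to $X^+$ or $X^-$ according to the sign of this coefficient. A linear form on $X_s$ bounded by $\|\cdot\|_1$ is represented by a sequence with zero sum and entries bounded by $2$. This gives the estimate on $X_s$.

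An element of $X_0$ is determined by its values $\Delta\in\cK^\perp$ at the joints, and $\xi_e=\Delta_s/n_s$. Hence $\|\xi\|_1\le C|\Delta|$ and $\|\xi\|_\infty\le Cd|\Delta|/\Lambda$. By \eqref{Psi}, \eqref{ds} and \eqref{H},
\[
\cH=\frac T\Lambda\big(\cQ_0-\varkappa_d\cQ_1+o(1)\big)\quad\text{on }X_0,
\]
where $\varkappa_d-d$ is constant and $o(1)$ is small for $d$, and then $\Lambda$, large. We split $X_0$ into the positive and negative spectral subspaces of this form. By Lemma \ref{le:frame}, the $X_0$-component of $\psi$ has $|\Delta|\le C\Lambda/T$. The spectral projections do not increase $|\Delta|$, and the estimate follows.
\end{proof}

We set $\mathcal B^\pm=\{\xi\in X^\pm:\|\xi\|_\infty\le d^{-2}\}$ and $\mathcal B=\mathcal B^++\mathcal B^-$. The next proposition expresses the rigidity of the frame.

\begin{proposition}\label{pr:block}
Fix $\mu>0$, and let $d$, and then $\Lambda$, be large. Let $g$ be an isometry of $\R^N$ such that $\operatorname{dist}(0,g(\Lambda\cF))\ge\mu\Lambda$. Let $\xi\in\mathcal B$ and $y=g(y^*+\xi)$. Then $y\in\mathcal Y_d$, and the following hold for the function $J_g(\xi)=J(g(y^*+\xi))$.
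\begin{itemize}
\item[a)] There is $Y=Y^++Y^-\in X$ such that $Y^+$ enters $\mathcal B^+$ at $\xi^+$, $-Y^-$ enters $\mathcal B^-$ at $\xi^-$, and $DJ_g(\xi)[Y]\le0$. The inequality is strict if $\xi\in\partial\mathcal B$.
\item[b)] If $DJ_g(\xi)$ vanishes on $X$, and $DJ(y)$ vanishes on infinitesimal rigid motions, then $DJ(y)=0$.
\end{itemize}
\end{proposition}

\begin{proof}
We identify displacements of $y^*+\xi$ and of $y$ by means of $g$.

\emph{Step 1: geometry.} Any two points of $\Lambda\cF$ are joined in $\Lambda\cF$ by a path of length at most $C$ times their distance. Hence $|\xi_i-\xi_j|\le Cd^{-3}|y_i^*-y_j^*|$. Together with \eqref{size} and the bound on the angles of $\cF$, this shows that:
\begin{itemize}
\item $y\in\mathcal Y_d$ and $|y_i|\ge\mu\Lambda/2$ for all $i$;
\item $|y_i-y_j|\ge\frac65d$ for distinct centres that are not linked;
\item any $y_i$ and $y_j$ are joined by a chain of links of total length at most $C|y_i-y_j|$.
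\end{itemize}

Let $\chi_i$ be the characteristic function of the Voronoi cell of $y_i$, convolved with a fixed radial mollifier supported in $B_1$. For $\zeta\in X$ we define $\zeta(x)=\sum_i\chi_i(x)\zeta_i$. This field equals $\zeta_i$ on $B_{d/2-1}(y_i)$. Let $y_e$ be the midpoint of the link $e$, and put
\[
\bar\zeta(x)=\sum_e|\zeta_e|\,e^{-\mu_0|x-y_e|},\qquad\text{so that}\qquad\int\bar\zeta+\sum_i\bar\zeta(y_i)\le C\|\zeta\|_1 .
\]
If $\chi_i(x)\ne0$, then $|x-y_i|\le r(x)+2$. Therefore, for a sufficiently small constant $\mu_0>0$, the third property above gives
\begin{equation}\label{ext}
|\zeta(x)-\zeta_j|\le e^{\theta|x-y_j|/4}\,\bar\zeta(x),\qquad|D\zeta(x)|\le Ce^{\theta r(x)/4}\,\bar\zeta(x).
\end{equation}

\emph{Step 2: the autonomous term in \eqref{split}.} Let
\[
S(u,u')=\tfrac12(\nabla u\cdot\nabla u'+uu')\,\mathrm{Id}-\tfrac12(\nabla u\otimes\nabla u'+\nabla u'\otimes\nabla u).
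\]
Integration by parts gives $\int S(u,u):D\zeta=-\int(-\Delta u+u)\,\zeta\cdot\nabla u$. Using this for $u=v$ and for $u=U$, we obtain
\begin{equation}\label{stress}
-I_\infty'(v)[\zeta\cdot\nabla v]=-\sum_i\zeta_i\cdot\int f(w_i)\nabla U+\int\mathcal R,
\end{equation}
where
\[
\mathcal R=S(2U+\phi,\phi):D\zeta-\frac{|v|^{p+1}}{p+1}\dv\zeta-\sum_if(w_i)(\zeta-\zeta_i)\cdot\nabla U .
\]
The first two terms of $\mathcal R$ are supported in $\{r\ge d/2-1\}$. On this set, by \eqref{basic} and \eqref{phi},
\[
|U|+|\nabla U|+|v|\le Ce^{-(\frac12-\theta)d}e^{-\theta r/2},\qquad|\phi|+|\nabla\phi|\le Ce^{-(\frac12+10\theta)d}e^{-\theta r/2}.
\]
Since $p+1\ge2+100\theta$, \eqref{ext} shows that both terms are at most $Ce^{-(1+\theta)d}\bar\zeta$. On the support of the $i$-th summand of the third term we have $|x-y_i|\ge d/2-1$ and $|x-y_i|+r\ge d-2$. So this summand is at most
\[
Ce^{-(p-\theta/4)|x-y_i|-(1-\theta)r}\,\bar\zeta\le Ce^{-(1+\theta)d}e^{-50\theta|x-y_i|}\,\bar\zeta .
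\]
Altogether, $\int|\mathcal R|\le Ce^{-(1+\theta)d}\|\zeta\|_1$.

The first sum in \eqref{stress} is the derivative of $-\sum_{i<j}\sigma_i\sigma_j\Psi(|y_i-y_j|)$ in the direction $\zeta$. By \eqref{ext}, the pairs that are not linked contribute at most
\[
C\sum_i\bar\zeta(y_i)\sum_{j:\,|y_i-y_j|\ge6d/5}e^{-(1-\theta)|y_i-y_j|}\le Ce^{-(1+\theta)d}\|\zeta\|_1 .
\]
Thus \eqref{stress} differs from $DE(y)[\zeta]$ by at most $Ce^{-(1+\theta)d}\|\zeta\|_1$.

\emph{Step 3: the coefficients.} By \eqref{A}, \eqref{size} and \eqref{ext},
\[
|\mathcal A_\zeta(v)|\le C\Big(\sum_ih(y_i)+\sup\big[(|a_1|+|b_1|)e^{-\theta r/2}\big]\Big)\|\zeta\|_1 .
\]
Here $\sum_ih(y_i)\le C\mu^{-1}\eps(\mu\Lambda/2)$. So both terms in the bracket tend to zero as $\Lambda\to\infty$, uniformly in $g$ and $\xi$.

\emph{Step 4: proof of a).} By \eqref{Psi}, \eqref{DE} and Taylor's formula on each link, $DE(y)[\zeta]$ differs from $\cH(\xi,\zeta)$ by at most $CTd^{-4}\|\zeta\|_1$. Combining this with Steps 2 and 3 and with \eqref{ds}, we get
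\[
|DJ_g(\xi)[\zeta]-\cH(\xi,\zeta)|\le CTd^{-4}\|\zeta\|_1\qquad\text{for all }\zeta\in X .
\]
Define $\psi\in X$ by $\cH(\psi,\cdot)=DJ_g(\xi)$. Lemma \ref{le:H} gives
\[
\|\psi^\pm-\xi^\pm\|_\infty\le Cd^{-3}\le\tfrac12d^{-2}.
\]
Hence $-\psi^\pm$ enters $\mathcal B^\pm$ at $\xi^\pm$, and $\psi\ne0$ if $\xi\in\partial\mathcal B$. The vector $Y=-\psi^++\psi^-$ has the required properties, because
\[
DJ_g(\xi)[Y]=-\cH(\psi^+,\psi^+)+\cH(\psi^-,\psi^-).
\]

\emph{Step 5: proof of b).} Consider the linear map that evaluates an infinitesimal rigid motion at the joints of $(y^*+\xi)/\Lambda$ and projects the result orthogonally onto $\cK$. It is surjective for $\xi=0$. By \eqref{size} it changes by $O(d^{-3})$ on $\mathcal B$, so it remains surjective. Therefore every displacement of $y$ is the sum of an infinitesimal rigid motion and an element of $X$.
\end{proof}

\section{Proof of the results}\label{se:proofs}

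\subsection{The case in which $\Phi$ is monotone along rays}\

\begin{proof}[Proof of Theorem \ref{th:main}]
Since $N\ge2$, $(H_3)$ implies that $x\cdot\nabla\Phi$ has constant sign outside a ball. We assume that
\begin{equation}\label{rep}
x\cdot\nabla\Phi(x)\le-\eps(|x|)\qquad\text{for $|x|$ large}.
\end{equation}
In the opposite case the same argument applies to $-J$ and $-\Phi$, with $Y$ replaced by $-Y$ and the roles of $X^+$ and $X^-$ exchanged in Proposition \ref{pr:block}.

We shall choose a small number $\delta$, then a large integer $n_1$, then $d$, and finally $\Lambda$. In this proof $c$ and $C$ are independent of all four, while $C_\delta$ may depend on $\delta$.

\emph{Step 1: the frame.} The ratio $\eps(\delta\Lambda)/\eps(\Lambda)$ lies between $1$ and $C_\delta$. We restrict $\Lambda$ to a diverging sequence along which it converges to some $\rho\ge1$, and we fix an integer $q$ with
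\[
\rho\,\delta^{-5/4}\le q\le2\rho\,\delta^{-5/4}.
\]
Let $\eta=\delta^2$. We take at most $C/\eta$ points $P_j$ on the unit circle, with gaps at most $\eta$. We add $n_1$ points in the arc of length $\eta$ centred at $-\ee$, and $qn_1$ points in the arc of length $\eta$ centred at $\ee$. Let $\cF$ be the resulting frame.

Let $\mathcal I_1$ and $\mathcal I_2$ be the sets of indices of the centres lying on the two groups of added spokes, and let $\mathcal I_0$ contain the remaining indices. Denote their cardinalities by $k_1,k_2,k_0$. All spokes have length $\eta$, and $d_s/d\to1$ as $d\to\infty$. So, for $d$ and $\Lambda$ large,
\begin{equation}\label{count}
\frac q2\le\frac{k_2}{k_1}\le2q,\qquad\frac{k_0}{k_1}\le\frac{C_\delta}{n_1}.
\end{equation}

\emph{Step 2: the admissible positions.} Let
\[
\mathcal Z=\{z=(z_1,z')\in\R\times\R^{N-1}:\ \delta^{3/2}\le z_1\le\delta,\ |z'|\le\delta\}.
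\]
For $\Theta\in SO(N)$, $z\in\mathcal Z$ and $\xi\in\mathcal B$ we set
\[
\bar x_i=\ee+\frac{y_i^*+\xi_i}\Lambda,\qquad x_i=\bar x_i-z,\qquad y_i=\Lambda\Theta x_i,\qquad G(\Theta,z,\xi)=J(y).
\]
We have $|z-\ee|^2\le1-2\delta^{3/2}+2\delta^2$, hence $|z-\ee|\le1-\frac12\delta^{3/2}$. The frame thus stays at distance at least $\frac14\delta^{3/2}\Lambda$ from the origin, and Proposition \ref{pr:block} applies. By \eqref{size}, for large $d$,
\[
|\bar x_i|\le3\delta^2\ \ (i\in\mathcal I_1),\qquad|\bar x_i-2\ee|\le3\delta^2\ \ (i\in\mathcal I_2),\qquad\tfrac15\delta^{3/2}\le|x_i|\le3\ \ (\text{all }i).
\]

\emph{Step 3: a direction of descent when $z\in\partial\mathcal Z$.} Define
\[
\nu=z\quad\text{if }z_1=\delta^{3/2},\qquad\qquad\nu=(-1,z'/\delta)\quad\text{otherwise}.
\]
In both cases $\nu_1$ enters $[\delta^{3/2},\delta]$ at $z_1$, and $-\nu'$ enters $\{|z'|\le\delta\}$ at $z'$. In the second case $|z|\ge\delta$. Put
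\[
\nn=\frac{2\ee-z}{|2\ee-z|},\qquad A=\frac{\nu\otimes\nn-\nn\otimes\nu}{|2\ee-z|},
\]
so that $|A|\le C|\nu|$ and $A(2\ee-z)=\nu-(\nu\cdot\nn)\nn$. We consider the variation
\begin{equation}\label{var}
\dot\Theta=\Theta A,\qquad\dot z=\nu,\qquad\dot\xi=0 .
\end{equation}
It is the infinitesimal rigid motion $\dot y_i=\Lambda\Theta K_i$, where $K_i=Ax_i-\nu$. The matrix $A$ is chosen so that the heavier cluster moves almost radially. We claim that the derivative $\dot G$ along \eqref{var} is negative.

Set
\[
F_i=\frac{\Lambda\,\Theta^{-1}\nabla\Phi(y_i)}{\eps(\Lambda)},\qquad\rho_i=\frac{\eps(\Lambda|x_i|)}{\eps(\Lambda)} .
\]
By \eqref{rep} and Lemma \ref{le:rigid},
\begin{equation}\label{F}
x_i\cdot F_i\le-\rho_i,\qquad|F_i|\le C\rho_i/|x_i| .
\end{equation}
In particular $|K_i\cdot F_i|\le C_\delta$ for all $i$. So Lemma \ref{le:rigid} and \eqref{count} give
\begin{equation}\label{Gdot}
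\frac{\dot G}{k_1\eps(\Lambda)}\le\Sigma+C_\delta\Big(\frac1{n_1}+e^{-d/2}\Big),\qquad\Sigma:=\frac1{k_1}\sum_{i\in\mathcal I_1\cup\mathcal I_2}K_i\cdot F_i .
\end{equation}

Let $i\in\mathcal I_2$. Then $1\le|x_i|\le3$, $c\le\rho_i\le1$, and $\nn=x_i/|x_i|+O(\delta^2)$. Moreover $K_i=-(\nu\cdot\nn)\nn+A(\bar x_i-2\ee)$. By \eqref{F},
\begin{equation}\label{heavy}
K_i\cdot F_i=m_i\,\nu\cdot\nn+O(\delta^2|\nu|),\qquad\text{with}\quad c\le m_i:=-\nn\cdot F_i\le C .
\end{equation}

Suppose first that $z_1=\delta^{3/2}$, so that $\nu=z$. For $i\in\mathcal I_1$ we have $K_i=x_i-\bar x_i+Ax_i$, with $|\bar x_i|+|Ax_i|\le C\delta^{1/2}|x_i|$. Also $|x_i|\le2\delta$, whence $\rho_i\ge c\rho$. Therefore, by \eqref{F},
\[
K_i\cdot F_i\le-\rho_i\big(1-C\delta^{1/2}\big)\le-c\rho .
\]
On the other hand, $\nu\cdot\nn=(2z_1-|z|^2)/|2\ee-z|\le2\delta^{3/2}$. By \eqref{heavy} and \eqref{count},
\[
\Sigma\le-c\rho+Cq\,\delta^{3/2}\le\rho\,\big(-c+C\delta^{1/4}\big).
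\]

Suppose now that $z_1>\delta^{3/2}$. For $i\in\mathcal I_1$ we have $|x_i|\ge\delta/2$, whence $\rho_i\le C\rho$ and $|K_i\cdot F_i|\le C\rho/\delta$. Moreover $|\nu|\le2$ and $\nu\cdot\nn\le-\frac12$. By \eqref{heavy} and \eqref{count},
\[
\Sigma\le C\rho\,\delta^{-1}-cq\le\rho\,\delta^{-5/4}\big(C\delta^{1/4}-c\big).
\]

We fix $\delta$ so small that $\Sigma\le-c$ in both cases. Then we fix $n_1$, and afterwards $d$, so large that the last term in \eqref{Gdot} is less than $c/2$. This proves the claim for all large $\Lambda$ in our sequence.

\emph{Step 4: conclusion.} We apply Lemma \ref{le:waz} to $G$, with
\[
\mathcal M=SO(N),\qquad D^+=\mathcal B^+\times[\delta^{3/2},\delta],\qquad D^-=\mathcal B^-\times\{|z'|\le\delta\}.
\]
At a boundary point where $z$ is interior to $\mathcal Z$, we use the vector $Y$ of Proposition \ref{pr:block}\,a). Where $z\in\partial\mathcal Z$, we use the sum of $Y$ and \eqref{var}. Hence $G$ has a critical point.

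The variations of $(\Theta,z)$ produce all infinitesimal rigid motions, so Proposition \ref{pr:block}\,b) gives $DJ(y)=0$. By Lemma \ref{le:der}, the corresponding function $v$ solves \eqref{P}. It changes sign, since $v(y_i)$ is close to $\sigma_iw(0)$. Finally $I(v)\ge ck$, and $k\to\infty$ as $\Lambda\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:power}]
Condition $(H_2)$ holds with $\eps(r)=c(1+r)^{-m}$, for any $c>0$. In $x\cdot\nabla\Phi$ the remainders contribute $o(|x|^{-m})$, as one sees by letting the derivative fall on $w$. To the homogeneous terms we apply Euler's identity, and we find
\[
x\cdot\nabla\Phi(x)=-\frac m{|x|^m}\Big(\frac12\,a_0\Big(\frac x{|x|}\Big)\int w^2-\frac1{p+1}\,b_0\Big(\frac x{|x|}\Big)\int w^{p+1}+o(1)\Big).
\]
By the Pohozaev identity, $2(p+1)\int w^2=\big(2(p+1)-N(p-1)\big)\int w^{p+1}$. So $(H_3)$ holds if $c$ is small, and Theorem \ref{th:main} applies.
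\end{proof}

\subsection{The case in which the coefficients are even}\

\begin{proof}[Proof of Theorem \ref{th:even}]
Let $\eta=\frac1{10}$, and let $\cF$ be the frame built on the regular polygon with $64$ vertices. We choose the same $n_s$ for opposite bars. Then there is an involution $\iota$ of the indices with $y^*_{\iota(i)}=-y_i^*$ and $\sigma_{\iota(i)}=\sigma_i$. Put $(\mathcal Ty)_i=-y_{\iota(i)}$. By the uniqueness in Proposition \ref{pr:red}, $J\circ\mathcal T=J$, and $v$ is even when $\mathcal Ty=y$. The map $\mathcal T$ also preserves $\cH$, the spaces $X^\pm$ and the sets $\mathcal B^\pm$.

Consider $G(\Theta,\xi)=J(\Theta(y^*+\xi))$, for $\Theta\in SO(N)$ and $\xi\in\mathcal B$ with $\mathcal T\xi=\xi$. Proposition \ref{pr:block} applies with $\mu=\frac12$, and the vector $Y$ constructed in its proof is fixed by $\mathcal T$. By Lemma \ref{le:waz}, $G$ has a critical point.

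At this point $DJ(y)$ vanishes on rotations and on the elements of $X$ fixed by $\mathcal T$. By invariance it vanishes also on every displacement $\zeta$ with $\mathcal T\zeta=-\zeta$. Hence it vanishes on all of $X$ and on translations. Proposition \ref{pr:block}\,b) and Lemma \ref{le:der} give an even sign-changing solution with $I(v)\ge ck$, and we conclude by letting $\Lambda\to\infty$.
\end{proof}

\end{document}
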